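\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{int}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\CE}{\mathcal{CE}}

\begin{document}

\title[Groupoid models via products of cylinder sets]{Groupoid models for
topological higher-rank graphs via products of cylinder sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yeend's theorem that the path groupoid
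of a compactly aligned topological higher-rank graph is a locally compact
$r$-discrete groupoid with a Haar system of counting measures. A single formula
for the product of two cylinder sets makes the groupoid topological and
\'etale, and a coordinatewise limit makes it locally compact. We also give
brief proofs of the accompanying results on boundary paths, essential freeness
and amenability.
\end{abstract}

\maketitle

\section{Introduction}

Topological higher-rank graphs include both the higher-rank graphs of Kumjian
and Pask \cite{KP} and the second-countable topological graphs of Katsura
\cite{Kat}. Yeend \cite{Y} defines their Toeplitz and Cuntz-Krieger algebras
through a path groupoid $G_\Lambda$ and a reduction $\Gg_\Lambda$ of it. The
main theorem of that paper, on which these definitions rest, is
\cite[Theorem~3.16]{Y}: compact alignment of $\Lambda$ makes $G_\Lambda$ a
locally compact $r$-discrete topological groupoid on which the counting
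measures form a Haar system. In this article we give a simpler proof, with the
same hypotheses and for the same topology (Theorem~\ref{thm:main}).

The proof in \cite{Y} reduces the basic open sets to a special form,
characterizes convergence by means of wandering sequences, and extracts
convergent subsequences one edge at a time, cycling through the $k$ directions
\cite[3.8--3.15]{Y}. Continuity of the operations and the \'etale property are
then left to the reader. Renault and Williams \cite[Sections~5 and~6]{RW} give
a more conceptual construction, which applies to semigroups other than $\NN^k$.
Following Nica, they realize the path space as a space of closed hereditary
directed subsets of $\Lambda$. They then show that the shifts act on it by
partial local homeomorphisms, and topologize the semidirect product of such an
action.

We begin instead with the cylinder sets $Z(E)\subset G_\Lambda$, where $E$ is a
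set of pairs of finite paths. Those with $E$ open are closed under products,
and so are those with $E$ compact. Cancelling a bisection turns the preimage of
a cylinder set under multiplication into a product of cylinder sets, and this
one observation proves both continuity of multiplication and the \'etale
property. Compactness then has to be checked only in the unit space, where all
segments of a limit path can be found at once. We need no special basis, no
convergence criterion, no recursive construction and no topological study of
the shifts. The proof uses only general topology.

Several of the ingredients have precedents. For finite sets of pairs in a
discrete graph, the product formula is the multiplication in the inverse
semigroup of Farthing, Muhly and Yeend \cite[Section~4]{FMY}. That \'etale
topologies can be recognized from products of sets is shown by Resende
\cite[Theorem~5.18]{Res}. Closest to our Proposition~\ref{prop:etale} is the
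work of Bice and Starling \cite[Propositions~3.18 and~3.19]{BS}, who use this
principle to show that the patch topology of a coherent \'etale groupoid is
\'etale. Patch topologies were applied to topological $1$-graphs by de~Castro
\cite{dC}. Propositions~\ref{prop:Hausdorff} and~\ref{prop:compact} adapt
standard arguments for the Fell topology, and are related to those of
\cite{RW} and, for discrete graphs, \cite{PW}. What we add is the use of the
product formula for open and compact sets together, which lets us establish the
\'etale structure before anything else is known about the topology. Compact
alignment also appears in the groupoid models for diagrams of groupoid
correspondences in \cite{Diag}; we do not treat that setting.

The proof of the main theorem is complete at the end of
Section~\ref{sec:path}. The remaining sections recover the boundary-path
groupoid, the characterization of essential freeness
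\cite[Theorem~5.2]{Y}, and the amenability results of \cite[Section~6]{Y}, the
last in the generality later obtained in \cite{RSWY}. We do not revisit the
crossed products of \cite[Section~8]{Y}.

\section{Topological higher-rank graphs}

\begin{dfn}
A \emph{topological $k$-graph} is a small category $\Lambda$ with a functor
$d:\Lambda\to\NN^k$, subject to the following conditions. The objects and the
morphisms form second-countable locally compact Hausdorff spaces. The range map
$r$ is continuous, the source map $s$ is a local homeomorphism, $d$ is locally
constant, and composition is continuous and open. Whenever $d(\lambda)=p+q$,
there is exactly one factorization $\lambda=\xi\eta$ with $d(\xi)=p$ and
$d(\eta)=q$.
\end{dfn}

\begin{notation}
The sets $\Lambda^n:=d^{-1}(n)$ are open and closed, so a compact set meets
only finitely many of them. We identify the objects with $\Lambda^0$. For
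$p\le q\le d(\lambda)$, let $\lambda(p,q)$ be the middle factor when $\lambda$
is factorized in degrees $p$, $q-p$ and $d(\lambda)-q$, and put
$\lambda(p):=\lambda(p,p)$. Composition of paths of prescribed degrees is a
continuous open bijection, so $\lambda\mapsto\lambda(p,q)$ is continuous.

For subsets $U,V$ of a category, $UV$ denotes the set of all defined products.
For $U\subset\Lambda^p$ and $V\subset\Lambda^q$, put
\[
U\vee V:=\{\omega\in\Lambda^{p\vee q}\mid
\omega(0,p)\in U,\ \omega(0,q)\in V\},
\]
where $p\vee q$ is the coordinatewise maximum. We extend this to arbitrary
$U,V\subset\Lambda$ by taking the union over all degrees.
\end{notation}

\begin{dfn}
We call $\Lambda$ \emph{compactly aligned} if $K\vee L$ is compact whenever
$K\subset\Lambda^p$ and $L\subset\Lambda^q$ are compact. The same then holds
for all compact $K,L\subset\Lambda$.
\end{dfn}

From now on, $\Lambda$ is a compactly aligned topological $k$-graph.

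\begin{rmk}\label{rmk:lh}
We use two elementary facts about a local homeomorphism $t:Y\to Y'$.
\begin{enumerate}
\item If $u:Y''\to Y'$ is continuous, then the projection of
$\{(y,w)\mid t(y)=u(w)\}$ to $Y''$ is a local homeomorphism. Its local inverses
are $w\mapsto((t|_N)^{-1}(u(w)),w)$, where $N$ is open and $t|_N$ is injective.
\item If $f$ is a continuous map into $Y$ and $t\circ f$ is open, then $f$ is
open, because locally $f=(t|_N)^{-1}\circ(t\circ f)$.
\end{enumerate}
\end{rmk}

\section{The path groupoid}\label{sec:path}

A \emph{path} $x$ of degree $d(x)\in(\NN\cup\{\infty\})^k$ is a family of
elements $x(p,q)\in\Lambda^{q-p}$, indexed by $p,q\in\NN^k$ with
$p\le q\le d(x)$, such that $x(n,p)x(p,q)=x(n,q)$. In the language of \cite{Y},
it is a graph morphism $\Omega_{k,d(x)}\to\Lambda$. We write $X_\Lambda$ for
the set of paths, and $x(p):=x(p,p)$.

For $n\in\NN^k$ with $n\le d(x)$, the shift $\sigma^nx$ is the path of degree
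$d(x)-n$ given by $(\sigma^nx)(p,q)=x(n+p,n+q)$. If $s(\lambda)=z(0)$, then
factorizing the elements $\lambda\,z(0,n)$ gives a unique path $\lambda z$ with
initial segment $\lambda$ and $\sigma^{d(\lambda)}(\lambda z)=z$.

\begin{notation}
Write $U*_sV:=\{(\lambda,\mu)\in U\times V\mid s(\lambda)=s(\mu)\}$. The space
$P:=\Lambda*_s\Lambda$ is second-countable, locally compact and Hausdorff, and
is the disjoint union of the open sets $P^{p,q}:=\Lambda^p*_s\Lambda^q$. By
Remark~\ref{rmk:lh}(1), $\pi(\lambda,\mu):=s(\lambda)$ defines a local
homeomorphism $\pi:P\to\Lambda^0$.

Give $X_\Lambda\times\ZZ^k\times X_\Lambda$ the groupoid structure
$(x,m,y)(y,n,z)=(x,m+n,z)$, and identify $x$ with the unit $(x,0,x)$. For
$(\lambda,\mu)\in P$ and $z\in X_\Lambda$ with $z(0)=s(\lambda)$, put
\[
[\lambda,\mu,z]:=(\lambda z,\,d(\lambda)-d(\mu),\,\mu z).
\]
The \emph{cylinder set} $Z(E)$ of $E\subset P$ consists of all
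$[\lambda,\mu,z]$ with $(\lambda,\mu)\in E$. Let
\[
\Oo:=\{Z(E)\mid E\subset P\text{ is open}\},\qquad
\Kk:=\{Z(E)\mid E\subset P\text{ is compact}\}.
\]
\end{notation}

\begin{lemma}\label{lem:product}
Each of $\Oo$ and $\Kk$ is closed under inverses and products.
\end{lemma}

\begin{proof}
Inversion corresponds to exchanging the coordinates of $P$. Products distribute
over unions, so it is enough to consider $Z(E)Z(F)$ with $E\subset P^{m,p}$ and
$F\subset P^{q,n}$. Put $l:=p\vee q$ and
\begin{align*}
T&:=\{(\lambda,\omega,\eta)\in\Lambda^m\times\Lambda^l\times\Lambda^n\mid
s(\lambda)=\omega(p),\ s(\eta)=\omega(q)\},\\
S&:=\{(\lambda,\omega,\eta)\in T\mid
(\lambda,\omega(0,p))\in E,\ (\omega(0,q),\eta)\in F\}.
\end{align*}
Define a continuous map $f:T\to P$ by
$f(\lambda,\omega,\eta):=(\lambda\,\omega(p,l),\,\eta\,\omega(q,l))$.

If $g\in Z(E)$ and $h\in Z(F)$ are composable, then the path $s(g)=r(h)$ has
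degree at least $l$, so it equals $\omega z$ with $\omega\in\Lambda^l$. Hence
the products $gh$ are exactly the elements
\[
[\lambda,\,\omega(0,p),\,\omega(p,l)z]\;[\omega(0,q),\,\eta,\,\omega(q,l)z]
=[\lambda\,\omega(p,l),\,\eta\,\omega(q,l),\,z]
\]
with $(\lambda,\omega,\eta)\in S$ and $z(0)=s(\omega)$. That is,
\[
Z(E)Z(F)=Z(f(S)).
\]

Suppose $E$ and $F$ are compact, with coordinate projections $E_1,E_2$ and
$F_1,F_2$. Then $S$ is closed in $E_1\times(E_2\vee F_1)\times F_2$, which is
compact by compact alignment. So $f(S)$ is compact.

Suppose $E$ and $F$ are open, so that $S$ is open in $T$. The projection
$T\to\Lambda^l$ is open by Remark~\ref{rmk:lh}(1), applied to $s\times s$.
Hence $\pi\circ f:(\lambda,\omega,\eta)\mapsto s(\omega)$ is open, and $f(S)$
is open by Remark~\ref{rmk:lh}(2).
\end{proof}

In particular, $Z(P)$ is a subgroupoid, and it contains every unit.

\begin{dfn}\label{dfn:G}
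The \emph{path groupoid} is $G_\Lambda:=Z(P)$, with the coarsest topology in
which the members of $\Oo$ are open and the members of $\Kk$ are closed.
\end{dfn}

This is the topology of \cite[Proposition~3.6]{Y}, which is generated by the
sets
\begin{equation}\label{eqn:Yeend}
Z(U*_sV,m)\setminus Z(F,m),\qquad
U,V\subset\Lambda\text{ open},\quad F\subset P\text{ compact},\quad m\in\ZZ^k,
\end{equation}
where $Z(F,m):=Z(\{(\lambda,\mu)\in F\mid d(\lambda)-d(\mu)=m\})$. Indeed,
these sets are open for Definition~\ref{dfn:G}. Conversely, if $E$ is open and
$F$ is compact, then $Z(E)\setminus Z(F)$ is the union of the sets
\eqref{eqn:Yeend} over all $m,U,V$ with $U*_sV\subset E$; now take
$F=\emptyset$ or $E=P$.

\begin{prop}\label{prop:etale}
$G_\Lambda$ is a topological groupoid, $X_\Lambda$ is open in $G_\Lambda$, and
$r,s:G_\Lambda\to X_\Lambda$ are local homeomorphisms.
\end{prop}

\begin{proof}
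Inversion preserves $\Oo$ and $\Kk$, so it is continuous.

Each point of $P$ has a compact neighbourhood $E$, contained in a single
$P^{p,q}$, on which $\pi$ is injective. Put $A:=Z(\Int E)\in\Oo$ and
$B:=Z(E)\in\Kk$. The sets $A$ obtained in this way cover $G_\Lambda$. Both $r$
and $s$ are injective on $B$: for $(\lambda,\mu)\in E$, each of $\lambda z$ and
$\mu z$ determines $z$, and $z(0)$ determines $(\lambda,\mu)$. Consequently,
for $a\in A$, $h\in G_\Lambda$ with $r(h)=s(a)$, and $C\subset G_\Lambda$,
\begin{equation}\label{eqn:cancel}
ah\in C\iff h\in A^{-1}C\iff h\in B^{-1}C.
\end{equation}
The forward implications are clear. If $h=b^{-1}c$ with $b\in B$ and $c\in C$,
then $s(b)=r(h)=s(a)$, so $b=a$ and $ah=c$.

By Lemma~\ref{lem:product}, $A^{-1}C$ is open when $C\in\Oo$, and $B^{-1}C$ is
closed when $C\in\Kk$. So \eqref{eqn:cancel} shows that multiplication is
continuous on the open set of composable pairs with first entry in $A$. It is
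therefore continuous everywhere, and so is $s:g\mapsto g^{-1}g$. Taking
$h=s(a)$ in \eqref{eqn:cancel} shows in the same way that the map
$s(a)\mapsto a$ is continuous on $s(A)$. Thus $s$ maps $A$ homeomorphically
onto $s(A)=A^{-1}A\in\Oo$. These open sets have union $X_\Lambda$, and the
assertion about $r$ follows by inversion.
\end{proof}

\begin{prop}\label{prop:Hausdorff}
$G_\Lambda$ is Hausdorff and second-countable.
\end{prop}

\begin{proof}
For $g=(x,m,y)\in G_\Lambda$, let $R(g):=\{e\in P\mid g\in Z(\{e\})\}$. This
set is closed, since its only possible point in $P^{p,q}$ is
$(x(0,p),y(0,q))$. It determines $g$, since if $g=[\lambda,\mu,z]$, then it
contains $(\lambda\,z(0,n),\mu\,z(0,n))$ for all $n\le d(z)$.

Let $\Bb$ be a countable basis of relatively compact open sets for $P$.
Whenever $e\notin R(h)$, some $N\in\Bb$ contains $e$ and has closure disjoint
from $R(h)$, so that $h\notin Z(\overline N)$. If $g\ne h$, we may assume that
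there is $e\in R(g)\setminus R(h)$, and then $Z(N)$ and $Z(\overline N)^c$
separate $g$ and $h$. If $F$ is compact and $h\notin Z(F)$, then finitely many
such sets $N_i$ cover $F$, and $h\in\bigcap_iZ(\overline{N_i})^c\subset
Z(F)^c$. Every member of $\Oo$ is a union of sets $Z(N)$, so the sets $Z(N)$
and $Z(\overline N)^c$ with $N\in\Bb$ form a countable subbasis.
\end{proof}

\begin{notation}
For $U\subset\Lambda$, let $Z(U)\subset X_\Lambda$ be the set of paths with an
initial segment in $U$, and put $Z(\lambda):=Z(\{\lambda\})$. Then
\begin{equation}\label{eqn:meet}
Z(U)\cap Z(V)=Z(U\vee V).
\end{equation}
An element $[\lambda,\mu,z]$ is a unit exactly when $\lambda=\mu$, so
$Z(E)\cap X_\Lambda=Z(\{\lambda\mid(\lambda,\lambda)\in E\})$. The topology of
$X_\Lambda$ is therefore generated by the sets $Z(U)$ and
$X_\Lambda\setminus Z(L)$, with $n\in\NN^k$, $U\subset\Lambda^n$ open and
$L\subset\Lambda^n$ compact.
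\end{notation}

\begin{prop}\label{prop:compact}
If $K\subset\Lambda$ is compact, then so is $Z(K)$.
\end{prop}

\begin{proof}
Since $Z(K)$ is closed in $X_\Lambda$, it suffices to show that every
ultrafilter $\Uu$ on $X_\Lambda$ containing $Z(K)$ converges. Let
\[
D:=\{n\in\NN^k\mid Z(L)\in\Uu\text{ for some compact }L\subset\Lambda^n\}.
\]
Continuity of initial segments shows that $0\in D$, and that $p\le n\in D$
implies $p\in D$. By \eqref{eqn:meet} and compact alignment, $D$ is closed
under $\vee$. Hence $D=\{n\in\NN^k\mid n\le m\}$, where
$m:=\sup D\in(\NN\cup\{\infty\})^k$.

For $p\le q$ in $D$, the map $y\mapsto y(p,q)$ sends some member of $\Uu$ into
a compact subset of $\Lambda^{q-p}$, so we can define
\[
x(p,q):=\lim_{y\to\Uu}y(p,q).
\]
Since $r$, $s$ and composition are continuous in $\Lambda$, the identities
$y(n,p)y(p,q)=y(n,q)$ pass to the limit. Thus $x$ is a path of degree $m$.

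If $U\subset\Lambda^n$ is open and $x\in Z(U)$, then $Z(U)\in\Uu$ by the
definition of $x(0,n)$. If $L\subset\Lambda^n$ is compact and $Z(L)\in\Uu$,
then $n\in D$ and $x(0,n)\in L$; so $x\notin Z(L)$ implies
$X_\Lambda\setminus Z(L)\in\Uu$. Hence $\Uu$ contains every subbasic
neighbourhood of $x$, and converges to $x$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.16]{Y}}]\label{thm:main}
The path groupoid $G_\Lambda$ of any compactly aligned topological $k$-graph
$\Lambda$ is a second-countable locally compact Hausdorff topological groupoid.
It is $r$-discrete, that is, its unit space is open, and the counting measures
on the fibres of $r$ form a Haar system.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:etale} and~\ref{prop:Hausdorff}, only local
compactness and the Haar system remain. If $K\subset\Lambda^0$ is a compact
neighbourhood of $x(0)$, then $Z(K)$ is a compact neighbourhood of $x$ by
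Proposition~\ref{prop:compact}. So $X_\Lambda$ is locally compact, and so is
$G_\Lambda$, which is locally homeomorphic to it.

The fibres of $r$ are closed and discrete, so their counting measures are Radon
measures with full support in the fibres. Left translations are bijections
between fibres, which gives invariance. Finally, let
$\varphi\in C_c(G_\Lambda)$. To see that $x\mapsto\sum_{r(g)=x}\varphi(g)$ lies
in $C_c(X_\Lambda)$, we may assume, by a partition of unity, that $\varphi$ is
supported in an open set $A$ on which $r$ is injective. The sum is then
$\varphi\circ(r|_A)^{-1}\in C_c(r(A))$, extended by zero.
\end{proof}

\begin{rmk}
We did not need to know that the sets \eqref{eqn:Yeend} form a basis, but this
also follows. The diagonal of $P$ is open because $s$ is locally injective, so
$C\cap X_\Lambda\in\Oo$ for all $C\in\Oo$. For $A$ as in \eqref{eqn:cancel}, we
get $A\cap C=A(A^{-1}C\cap X_\Lambda)\in\Oo$. Every member of $\Oo$ is a union
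of such sets $A$, so $\Oo$ is closed under finite intersections. As $\Kk$ is
closed under finite unions, the sets $C\setminus C'$ with $C\in\Oo$ and
$C'\in\Kk$ form a basis, and each is a union of sets \eqref{eqn:Yeend}.
\end{rmk}

\section{The boundary-path groupoid}

We obtain the properties of Yeend's boundary by identifying it with the closure
of the set of maximal paths. For this description of a boundary, compare
\cite{Sp} and \cite[Section~6]{RW}.

\begin{dfn}
For $v\in\Lambda^0$, a compact set $E\subset\Lambda$ belongs to $v\CE(\Lambda)$
if $r(E)$ is a neighbourhood of $v$ and every $\eta\in r(E)\Lambda$ has a
common extension with a member of $E$, that is, $Z(\eta)\cap Z(E)\ne\emptyset$.
The set $\partial\Lambda$ of \emph{boundary paths} consists of those
$x\in X_\Lambda$ such that $\sigma^nx\in Z(E)$ whenever $n\le d(x)$ and
$E\in x(n)\CE(\Lambda)$.
\end{dfn}

The next lemma condenses an argument from the proof of \cite[Theorem~5.2]{Y};
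see also \cite[Lemma~5.4]{RSWY}.

\begin{lemma}\label{lem:cylinder}
Every neighbourhood in $X_\Lambda$ of a boundary path $x$ contains $Z(W)$ for
some nonempty open $W\subset\Lambda$.
\end{lemma}

\begin{proof}
Since $U\vee V$ is open when $U$ and $V$ are, \eqref{eqn:meet} lets us take the
neighbourhood to be $Z(U)\setminus Z(F)$, with $U\subset\Lambda^n$ open and
$F\subset\Lambda$ compact. Choose a compact neighbourhood $K\subset U$ of
$x(0,n)$ on which $s$ is injective. The set
$E:=\{\omega(n,d(\omega))\mid\omega\in K\vee F\}$ is compact,
$r(E)\subset s(K)$, and
\[
\lambda z\in Z(F)\iff z\in Z(E)\qquad
\text{for }\lambda\in K\text{ and }z(0)=s(\lambda).
\]
Thus $\sigma^nx\notin Z(E)$, and so $E\notin x(n)\CE(\Lambda)$. It follows that
$Z(\eta)\cap Z(E)=\emptyset$ for some $\eta\in s(K)\Lambda$. Otherwise, the
vertices $\eta\in s(K)$ would give $r(E)=s(K)$, a neighbourhood of $x(n)$, and
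$E$ would belong to $x(n)\CE(\Lambda)$.

Take $\lambda\in K$ with $s(\lambda)=r(\eta)$. Then $Z(\lambda\eta)$ misses the
compact set $Z(F)$. Now $Z(\lambda\eta)$ is the directed intersection of the
closed sets $Z(L)$, where $L$ runs over the compact neighbourhoods of
$\lambda\eta$ in the open set $U\Lambda^{d(\eta)}$. So some $Z(L)$ misses
$Z(F)$, and we take $W:=\Int L$.
\end{proof}

\begin{prop}\label{prop:boundary}
Let $M$ be the set of paths which are not restrictions of other paths. Then
$\partial\Lambda=\overline M$. This set is invariant and meets $Z(\lambda)$ for
every $\lambda\in\Lambda$.
\end{prop}

\begin{proof}
The union of a chain of paths is a path, so $M$ meets every $Z(\lambda)$ by
Zorn's lemma. Lemma~\ref{lem:cylinder} then gives
$\partial\Lambda\subset\overline M$. The extensions of $\lambda z$ are the
paths $\lambda z'$ with $z'$ extending $z$, so $M$ is invariant. Since $r$ and
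$s$ are continuous and open on $G_\Lambda$, taking closures in
$r^{-1}(M)=s^{-1}(M)$ shows that $\overline M$ is invariant.

Let $x\in M$ and $E\in x(0)\CE(\Lambda)$. The compact sets
$Z(x(0,n))\cap Z(E)$, for $n\le d(x)$, are nonempty and decrease with $n$. They
have a common point, which extends $x$ and hence equals $x$. So $x\in Z(E)$.
Applying this to the shifts of $x$ gives $M\subset\partial\Lambda$.

It remains to see that $\partial\Lambda$ is closed. Suppose
$E\in x(n)\CE(\Lambda)$ and $\sigma^nx\notin Z(E)$. Choose a compact
neighbourhood $K\subset\Lambda^n$ of $x(0,n)$ with $s(K)\subset\Int r(E)$. Each
$y$ in the neighbourhood $Z(K)\setminus Z(KE)$ of $x$ satisfies
$E\in y(n)\CE(\Lambda)$ and $\sigma^ny\notin Z(E)$, so
$y\notin\partial\Lambda$.
\end{proof}

The \emph{boundary-path groupoid}
$\Gg_\Lambda:=G_\Lambda|_{\partial\Lambda}=r^{-1}(\partial\Lambda)$ is thus a
closed subgroupoid of $G_\Lambda$, and its range map is a local homeomorphism
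onto $\partial\Lambda$. So the conclusions of Theorem~\ref{thm:main} hold for
$\Gg_\Lambda$ as well.

\section{Aperiodicity and essential freeness}

A boundary path $x$ is \emph{aperiodic} if its shifts $\sigma^nx$, for
$n\le d(x)$, are pairwise distinct. A topological groupoid is \emph{essentially
free} if it has a dense set of units with trivial isotropy.

\begin{theorem}[{\cite[Theorem~5.2]{Y}}]
For a compactly aligned topological $k$-graph $\Lambda$, the groupoid
$\Gg_\Lambda$ is essentially free if and only if $Z(V)$ contains an aperiodic
boundary path for every nonempty open $V\subset\Lambda^0$.
\end{theorem}

\begin{proof}
The isotropy group at $x$ consists of the triples $(x,p-q,x)$ with
$\sigma^px=\sigma^qx$, so it is trivial exactly when $x$ is aperiodic. The
condition is necessary because $Z(V)\cap\partial\Lambda$ is relatively open,
and is nonempty by Proposition~\ref{prop:boundary}.

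Conversely, by Lemma~\ref{lem:cylinder}, any nonempty open subset of
$\partial\Lambda$ contains $Z(W)\cap\partial\Lambda$ for some nonempty open
$W$. The condition for $V=s(W)$ gives $\lambda\in W$ and an aperiodic boundary
path $z$ with $z(0)=s(\lambda)$. Then $\lambda z\in Z(W)$ lies in the orbit of
$z$, so it is a boundary path with trivial isotropy.
\end{proof}

\section{Amenability}

Yeend proves that $\Gg_\Lambda$ is amenable for three classes of compactly
aligned graphs \cite[Proposition~6.2 and Theorem~6.8]{Y}. The general case is
\cite[Corollary~4.3]{RSWY}, whose proof treats the kernel of the cocycle
$(x,m,y)\mapsto m$ and then applies an extension theorem; see also \cite{RW}.
We instead use the classical device of averaging along a path, stopping in each
direction where the path ends.

We need one general result, due to Renault \cite[Theorem~2.14]{Ren}. Let
$\Gamma$ be a $\sigma$-compact locally compact groupoid with a Haar system.
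Suppose that for $N\ge1$ and $x\in\Gamma^{(0)}$ there are probability measures
$\nu_N^x$ on $r^{-1}(x)$ such that $x\mapsto\int\varphi\,d\nu_N^x$ is Borel for
every bounded Borel function $\varphi$, and
$\|g\nu_N^{s(g)}-\nu_N^{r(g)}\|_1\to0$ for every $g\in\Gamma$. Then $\Gamma$ is
topologically amenable.

\begin{theorem}
For a compactly aligned topological $k$-graph $\Lambda$, both $G_\Lambda$ and
$\Gg_\Lambda$ are topologically amenable.
\end{theorem}

\begin{proof}
Write $\wedge$ for the coordinatewise minimum, and let
$Q_N:=\{0,\dots,N-1\}^k$. For $x\in X_\Lambda$ and $n\in\NN^k$, put
\[
\gamma_n(x):=(x,\,n\wedge d(x),\,\sigma^{n\wedge d(x)}x),\qquad
\nu_N^x:=N^{-k}\sum_{n\in Q_N}\delta_{\gamma_n(x)}.
\]
The set $\{x\mid n\wedge d(x)=j\}$ is a Boolean combination of the open sets
$Z(\Lambda^p)$ with $p\le n$. On this set, $\gamma_n$ is the inverse of the
restriction of $r$ to the open set $Z(P^{j,0})$, and so is continuous. Hence
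$\gamma_n$ is Borel, and $\nu_N$ has the required measurability.

For $p\le d(x)$ we have $p+(n\wedge(d(x)-p))=(p+n)\wedge d(x)$, and so
$\gamma_p(x)\gamma_n(\sigma^px)=\gamma_{p+n}(x)$. With $|p|:=\sum_ip_i$, this
gives
\[
\|\gamma_p(x)\nu_N^{\sigma^px}-\nu_N^x\|_1
\le N^{-k}\,\#\big((p+Q_N)\mathbin{\triangle}Q_N\big)\le 2|p|/N.
\]
Each $g\in G_\Lambda$ equals $\gamma_p(x)\gamma_q(y)^{-1}$ for some $p\le d(x)$
and $q\le d(y)$ with $\sigma^px=\sigma^qy$. Therefore
$\|g\nu_N^y-\nu_N^x\|_1\le2(|p|+|q|)/N\to0$, and Renault's theorem applies to
$G_\Lambda$. Restricting to $x\in\partial\Lambda$ gives the result for
$\Gg_\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} T. Bice and C. Starling, \emph{Hausdorff tight groupoids
generalised}, arXiv:1809.08578.

\bibitem{dC} G. G. de Castro, \emph{Recovering the boundary path space of a
topological graph using pointless topology}, arXiv:1804.08466.

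\bibitem{FMY} C. Farthing, P. S. Muhly and T. Yeend, \emph{Higher-rank graph
$C^*$-algebras: an inverse semigroup and groupoid approach}, Semigroup Forum
\textbf{71} (2005), 159--187.

\bibitem{Kat} T. Katsura, \emph{A class of $C^*$-algebras generalizing both
graph algebras and homeomorphism $C^*$-algebras I, fundamental results},
Trans. Amer. Math. Soc. \textbf{356} (2004), 4287--4322.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras},
New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{PW} A. L. T. Paterson and A. E. Welch, \emph{Tychonoff's theorem for
locally compact spaces and an elementary approach to the topology of path
spaces}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2761--2770.

\bibitem{Ren} J. Renault, \emph{Topological amenability is a Borel property},
Math. Scand. \textbf{117} (2015), 5--30; arXiv:1302.0636.

\bibitem{RSWY} J. Renault, A. Sims, D. P. Williams and T. Yeend,
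\emph{Uniqueness theorems for topological higher-rank graph $C^*$-algebras},
arXiv:0906.0829.

\bibitem{RW} J. N. Renault and D. P. Williams, \emph{Amenability of groupoids
arising from partial semigroup actions and topological higher rank graphs},
Trans. Amer. Math. Soc. \textbf{369} (2017), 2255--2283.

\bibitem{Res} P. Resende, \emph{\'Etale groupoids and their quantales},
Adv. Math. \textbf{208} (2007), 147--209.

\bibitem{Sp} J. Spielberg, \emph{Groupoids and $C^*$-algebras for categories of
paths}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5771--5819.

\bibitem{Y} T. Yeend, \emph{Groupoid models for the $C^*$-algebras of
topological higher-rank graphs}, J. Operator Theory \textbf{57} (2007),
95--120; arXiv:math/0603067.

\bibitem{Diag} \emph{Locally compact groupoid models for diagrams of groupoid
correspondences}, preprint (2026), arXiv:2612.32193.

\end{thebibliography}

\end{document}
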